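# Minimal Stable Sets in Tournaments by Counting Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt (2011) proved that an infinite hierarchy of tournament solutions admits unique minimal stable sets, which range from the top cycle to the minimal covering set. His proof combines a theorem of Dutta with a technical lemma on qualified subsets. We give a proof that needs neither. It uses no induction and comes down to the inequality $m^2>2\binom m2$. We also give short proofs of the lemma, under the fusion rule used in its original proof, and of Brandt's theorem relating stable sets to the tournament equilibrium set.

## 1 Introduction

If each of two sets of alternatives can fend off every outsider, can their common part do the same? Whenever it can, there is a smallest such set, and this set is a natural choice from a tournament. The top cycle and the minimal covering set (Dutta, 1988) both arise in this way.

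Brandt (2011) placed these two solutions in a common framework. His main uniqueness theorem says that, for every $k$, the stable sets generated by the subsets that have a maximum and at most $k$ elements are closed under intersection. We reprove this theorem and its two general companions. After the definitions in Section 2, no earlier result is used in any proof.

**Stable Sets (Section 3).** The original proof starts from Dutta's theorem that two covering sets always meet. It then applies, twice, a lemma that turns non-empty intersection into closure under intersection. We observe that the stable sets in question are covering sets with a degree bound, and that this bound passes to intersections (Lemma 1). One count of edges then proves the theorem for all $k$, together with Dutta's theorem (Theorem 1). Although Brandt's lemma is no longer needed for this purpose, we also derive it from a simple test for stability (Lemma 2 and Theorem 2).

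**Retentiveness and Stability (Section 4).** The same test shows that the conjecture of Schwartz (1990) on the tournament equilibrium set implies uniqueness for every concept of qualified subsets. The conjecture has since been refuted (Brandt et al., 2013), so we prove the implication one tournament at a time (Theorem 3).

## 2 Preliminaries

We follow the terminology of Brandt (2011).

### 2.1 Tournaments

A *tournament* $T=(A,\succ)$ consists of a finite non-empty set $A$ and an asymmetric relation $\succ$ that compares any two distinct alternatives. If $a\succ b$, we say that $a$ *dominates* $b$ and call $(a,b)$ an *edge*. For sets, $P\succ R$ means that every member of $P$ dominates every member of $R$, and we drop the braces around singletons. Non-empty subsets of $A$ are identified with the subtournaments they induce, and $T$ counts as a subtournament of itself. For $a\in A$ and $B,P\subseteq A$, let
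$$D_B(a)=\{b\in B\mid a\succ b\}\qquad\text{and}\qquad \overline D(P)=\{a\in A\mid a\succ P\}.$$
In particular, $\overline D(\emptyset)=A$. If $a\succ P$, we write $[P,a]$ for $P\cup\{a\}$ and call $a$ the *maximum* of this set.

### 2.2 Qualified Subsets

**Definition 1.** A *concept of qualified subsets* $\mathcal Q$ declares, in every tournament, some of the sets that have a maximum to be *qualified*. All singletons are qualified. Let $k\in\mathbb N\cup\{\infty\}$ be the supremum of the sizes of qualified sets over all tournaments. The following conditions are required.

- *(Closure)* A subset of a qualified set is qualified if it has a maximum.
- *(Independence)* Whether a set is qualified depends only on the isomorphism type of the subtournament it induces.
- *(Fusion)* If $Q_1$ and $Q_2$ are qualified, $Q_1\setminus Q_2\succ Q_2$, and $|Q_1\cup Q_2|\le k$, then $Q_1\cup Q_2$ is qualified.

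The tournament solution $S_{\mathcal Q}$ selects the maxima of the inclusion-maximal qualified sets.

The concept $\mathcal M_k$ consists of all sets that have a maximum and at most $k$ elements, and $\mathcal M^*_k$ consists of the transitive ones among them. We allow $k=\infty$ and then omit the subscript. Thus $S_{\mathcal M}$ is the uncovered set and $S_{\mathcal M^*}$ is the Banks set.

### 2.3 Stability

**Definition 2.** A set $B\subseteq A$ is *$\mathcal Q$-stable* in $T$ if $a\notin S_{\mathcal Q}(B\cup\{a\})$ for all $a\in A\setminus B$. The union of the inclusion-minimal $\mathcal Q$-stable sets is denoted by $\widehat S_{\mathcal Q}(T)$.

The set $A$ is always stable and the empty set never is. Hence, if the stable sets are closed under intersection, any two of them meet and there is exactly one minimal stable set. The $\mathcal M$-stable sets are known as *covering sets*.

## 3 Stable Sets

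### 3.1 From the Top Cycle to the Minimal Covering Set

We begin by spelling out what stability means for $\mathcal M_k$.

**Lemma 1.** *A set $B\subseteq A$ is $\mathcal M_k$-stable if and only if, for every $a\in A\setminus B$,*

*(i) $|D_B(a)|\le k-2$, and*

*(ii) $D_B(a)\subseteq D_B(b)$ for some $b\in B$.*

*Proof.* Fix $a\notin B$. The qualified subsets of $B\cup\{a\}$ with maximum $a$ are the sets $[P,a]$ with $P\subseteq D_B(a)$ and $|P|\le k-1$. If (i) fails, one of them has $k$ elements and is therefore maximal. If (i) holds, the only one that can be maximal is $[D_B(a),a]$, which has fewer than $k$ elements. It fails to be maximal exactly when some $b\in B$ dominates all of it. This is (ii), because $D_B(a)\subseteq D_B(b)$ rules out $a\succ b$. ∎

We can now prove the main theorem. The cases $k<\infty$ are due to Brandt (2011, Section 4.1), and the case $k=\infty$ goes back to Dutta (1988).

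**Theorem 1.** *For every $k\in\mathbb N\cup\{\infty\}$, the $\mathcal M_k$-stable sets of any tournament are closed under intersection.*

*Proof.* Let $B$ and $C$ be $\mathcal M_k$-stable and let $a\notin B\cap C$. Since $a$ lies outside $B$ or outside $C$, it dominates at most $k-2$ members of $B\cap C$. It remains to verify (ii) for $B\cap C$.

By (ii) for $B$ and for $C$, there are maps $f\colon A\to B$ and $g\colon A\to C$ such that
$$D_B(x)\subseteq D_B(f(x))\quad\text{and}\quad D_C(x)\subseteq D_C(g(x))\qquad\text{for all }x\in A, \tag{1}$$
where we take $f$ to be the identity on $B$ and $g$ to be the identity on $C$. Starting from $a$, repeated application of $f\circ g$ leads into a cycle $X\subseteq B$. Let $Y=g(X)\subseteq C$ and $m=|X|$. As $f\circ g$ permutes $X$, both $g\colon X\to Y$ and $f\colon Y\to X$ are bijections.

By (1), the map $(x,y)\mapsto(g(x),y)$ sends the edges from $X$ to $Y$ injectively to edges within $Y$. So there are at most $\binom m2$ edges from $X$ to $Y$. Likewise, $(y,x)\mapsto(f(y),x)$ shows that there are at most $\binom m2$ edges from $Y$ to $X$. Two disjoint sets of size $m$ are joined by $m^2>2\binom m2$ edges. Hence there is some $z\in X\cap Y\subseteq B\cap C$.

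We reached $z$ from $a$ by applying $f$ and $g$, and by (1) neither map loses a dominated member of $B\cap C$. Thus $D_{B\cap C}(a)\subseteq D_{B\cap C}(z)$. ∎

**Corollary 1.** *For every $k\in\mathbb N\cup\{\infty\}$, every tournament has a unique minimal $\mathcal M_k$-stable set.*

This set is the top cycle for $k=2$ and the minimal covering set for $k=\infty$.

The proof borrows from earlier work on the case $k=\infty$. Dutta (1988) argued by induction on the number of alternatives, Duggan and Le Breton (1996) extended his result to a class of zero-sum games, and Laslier (1997) gave a simpler proof for tournaments. Walking back and forth between two covering sets is not our idea. As we recall Laslier's proof (we did not have the book at hand), it follows such a walk and shows by induction that later alternatives dominate earlier ones. The count replaces this induction, and it yields non-emptiness and stability of the intersection in one step.

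The count itself is closest to the proof of the ordinal minimax theorem by Brandt, Brill, and Suksompong (2016). They compare sums of payoffs when the dominance maps between two saddles are bijections. When the maps are not bijections, they pass to cycles and need a much longer argument to show that these cycles form a generalized saddle point. No such step is required here, because all we need from the cycle is one member of $B\cap C$.

### 3.2 Arbitrary Concepts of Qualified Subsets

For the rest of the paper, let $\mathcal Q$ be any concept of qualified subsets and let $k$ be as in Definition 1. If $[P,a]$ is qualified, then independence shows that $[P,b]$ is qualified for every $b\in\overline D(P)$. If moreover $|P|+2\le k$, then
$$P\cup\{b,c\}\text{ is qualified for all distinct }b,c\in\overline D(P). \tag{2}$$
Indeed, we may assume that $c\succ b$ and fuse $\{c\}$ with $[P,b]$.

This gives a test for stability in which the inside alternative need not be compared with the outsider. For transitive sets, a condition of this kind appears in Brandt et al. (2013).

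**Lemma 2.** *A set $B\subseteq A$ is $\mathcal Q$-stable if and only if, for every qualified set $[P,a]$ with $P\subseteq B$ and $a\in A\setminus B$, we have $|P|+2\le k$ and some $b\in B$ dominates $P$.*

*Proof.* Let $B$ be stable, and extend $[P,a]$ to a maximal qualified subset of $B\cup\{a\}$. The maximum $b$ of this set differs from $a$ by stability, and it is not in $P$ because $a\succ P$. Hence $b\in B$, $b\succ P$, and $|P|+2\le k$. Conversely, if the condition holds, then $P\cup\{a,b\}$ is qualified by (2). So no set $[P,a]$ is a maximal qualified subset of $B\cup\{a\}$. ∎

The next result requires a remark on fusion. Brandt's proof of it merges two qualified sets that share their maximum, that is, it uses fusion in the following form.

- *(Fusion below a maximum)* If $[R,x]$ and $[P,x]$ are qualified, $R\succ P$, and $|R|+|P|+1\le k$, then $[R\cup P,x]$ is qualified.

Definition 1 implies this whenever $|R|+|P|+2\le k$. To see this, add a new alternative $z$ with $[R,x]\succ z\succ P$, fuse $[R,x]$ with $[P,z]$, and delete $z$ by closure. The rule therefore holds for every concept with $k=\infty$ and for every restriction of such a concept to sets of bounded size, including $\mathcal M_k$ and $\mathcal M_k^*$. In the boundary case $|R|+|P|+1=k$, it goes beyond the wording of Definition 1. We assume it in Theorem 2, as the original proof does, and nowhere else. We do not know whether it can be dropped there.

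**Theorem 2** (Brandt, 2011, Section 4.1). *Let $\mathcal Q$ satisfy fusion below a maximum. Then $\mathcal Q$-stable sets are closed under intersection in all tournaments if and only if no tournament contains two disjoint $\mathcal Q$-stable sets.*

*Proof.* The condition is necessary because the empty set is not stable. For sufficiency, we first show that if $B$ is stable and $[P,a]$ is qualified with $P\subseteq B$, then $B'=B\cap\overline D(P)$ is stable in $\overline D(P)$.

Let $[R,x]$ be qualified with $R\subseteq B'$ and $x\in\overline D(P)\setminus B$. Choose $P'\subseteq P$ as large as possible subject to $|R|+|P'|+1\le k$. The set $[P',x]$ is qualified by independence and closure, and $R\succ P'$. Hence $[R\cup P',x]$ is qualified. Lemma 2 for $B$ yields $|R|+|P'|+2\le k$, which forces $P'=P$. It also yields some $b\in B$ that dominates $R\cup P$. Thus $|R|+2\le k$ and $b\in B'$ dominates $R$, so $B'$ is stable in $\overline D(P)$ by Lemma 2.

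Now let $B$ and $C$ be stable, and let $[P,a]$ be qualified with $P\subseteq B\cap C$ and $a\notin B\cap C$. Since $a$ lies outside $B$ or outside $C$, we have $|P|+2\le k$. The sets $B\cap\overline D(P)$ and $C\cap\overline D(P)$ are stable in $\overline D(P)$, so they meet. A common element is a member of $B\cap C$ that dominates $P$, and Lemma 2 shows that $B\cap C$ is stable. ∎

Passing to the dominators of $P$ is also the idea of the original proof. The saving comes from Lemma 2, which removes the need to track maximal qualified sets.

## 4 Retentiveness and Stability

Let $S$ be a tournament solution. A non-empty set $B\subseteq A$ is *$S$-retentive* if $S(\overline D(b))\subseteq B$ for every $b\in B$ with $\overline D(b)\ne\emptyset$. Schwartz (1990) defined the *tournament equilibrium set* $\mathit{TEQ}(T)$ recursively as the union of the minimal $\mathit{TEQ}$-retentive sets of $T$, and he conjectured that there is always only one such set.

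The conjecture is false (Brandt et al., 2013), and minimal $\mathcal M^*$-stable sets need not be unique either (see Brandt, Harrenstein, and Seedig, 2017). We therefore impose uniqueness only on the subtournaments of a given tournament, a setting that Dickey and Terzoglou (2026) call hereditary uniqueness. Imposing the hypotheses below on all tournaments gives the three statements of the theorem in Brandt (2011, Section 5.2).

**Theorem 3.** *Let $\mathcal Q$ be a concept of qualified subsets and $T$ a tournament.*

*(i) If every subtournament of $T$ has a unique minimal $\mathcal Q$-stable set, then $\widehat S_{\mathcal Q}(T)$ is $\widehat S_{\mathcal Q}$-retentive.*

*(ii) If every subtournament of $T$ has a unique minimal $\mathit{TEQ}$-retentive set, then the $\mathcal Q$-stable sets of $T$ are closed under intersection and $\mathit{TEQ}(T)\subseteq\widehat S_{\mathcal Q}(T)$.*

*Proof.* For (i), let $B=\widehat S_{\mathcal Q}(T)$, which is stable, and let $b\in B$ with $\overline D(b)\neq\emptyset$. It suffices to show that $B\cap\overline D(b)$ is stable in $\overline D(b)$, since it then contains $\widehat S_{\mathcal Q}(\overline D(b))$. Let $[R,x]$ be qualified with $R\subseteq B\cap\overline D(b)$ and $x\in\overline D(b)\setminus B$. By Lemma 2, $|R|+2\le k$, so we may fuse $[R,x]$ with $\{b\}$. Lemma 2, applied to $[R\cup\{b\},x]$, gives a member of $B\cap\overline D(b)$ that dominates $R$. This is the required test for stability.

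For (ii), let $B$ be any stable set. We claim that
$$\mathit{TEQ}(\overline D(P))\subseteq B\qquad\text{whenever }P\subseteq B\text{ and }[P,a]\text{ is qualified for some }a\in A. \tag{3}$$
We use induction on $|\overline D(P)|$. The claim is clear if $\overline D(P)\subseteq B$. Otherwise we may take $a\notin B$, and Lemma 2 shows that $|P|+2\le k$ and that $B'=B\cap\overline D(P)$ is non-empty.

Suppose that $b\in B'$ is dominated by some $c\in\overline D(P)$. Then $[P\cup\{b\},c]$ is qualified by (2). The dominators of $b$ in $\overline D(P)$ form the smaller set $\overline D(P\cup\{b\})$, so $\mathit{TEQ}(\overline D(P\cup\{b\}))\subseteq B'$ by induction. Hence $B'$ is $\mathit{TEQ}$-retentive in $\overline D(P)$. It therefore contains the unique minimal $\mathit{TEQ}$-retentive set of $\overline D(P)$, which proves (3).

Taking $P=\emptyset$ shows that every stable set contains $\mathit{TEQ}(T)$. Finally, let $B$ and $C$ be stable, and let $[P,a]$ be qualified with $P\subseteq B\cap C$ and $a\notin B\cap C$. As before, $|P|+2\le k$. By (3), any member of $\mathit{TEQ}(\overline D(P))$ lies in $B\cap C$ and dominates $P$. So $B\cap C$ is stable by Lemma 2. ∎

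Descending through dominator sets is the method of the original proof and, as we recall, of the reductions in Brandt et al. (2013). The original proof establishes its three statements by a simultaneous induction and relies on Theorem 2, on strong retentiveness, and on Schwartz's axiomatization of $\mathit{TEQ}$. The proof above needs only Lemma 2 and the single induction for (3).

## 5 Conclusion

The uniqueness of minimal stable sets along the hierarchy from the top cycle to the minimal covering set has an elementary reason. Two disjoint stable sets would contain two sets of some common size $m$ with at most $\binom m2$ edges in each direction between them, which is too few for a tournament. For arbitrary concepts of qualified subsets, uniqueness can fail, and Lemma 2 reduces it to a question about the common dominators of a set.
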